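\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}
\title{Non-regular bi-flat $F$-manifolds and the universality of the associativity equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regular bi-flat $F$-manifolds depend on finitely many constants, and in dimension three they are governed by Painlev\'e equations. We show that without regularity every algebraic differential equation occurs.

Given any finite system of polynomial partial differential equations, we construct a list of integer degrees and prescribe finitely many Taylor coefficients so that the solutions of the oriented associativity equations with these data are in explicit bijection with the solutions of the system. The same holds for the WDVV equations, that is, for Frobenius manifolds. The bijection is valid for formal, analytic and smooth solutions.

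In particular, each Painlev\'e equation, and each polynomial dynamical system, parametrizes a complete family of non-regular bi-flat $F$-manifolds. There is a formal Frobenius manifold which is uniquely reconstructed from finitely many correlators and is not Gevrey of any order. In a suitable fixed dimension, no algorithm decides whether prescribed correlators extend to a solution of WDVV.
\end{abstract}

\tableofcontents

\section{Introduction}

An $F$-manifold \cite{HM1} carries a commutative associative product of vector fields, subject to one integrability condition. The $F$-manifolds in this paper come with a compatible flat connection, which makes that condition automatic.

\begin{defi}[\cite{Manin}]
A \emph{flat $F$-manifold} $(M,\nabla,\circ,e)$ consists of a flat torsion-free connection $\nabla$ and a commutative associative product $\circ$ on $TM$ with unit $e$, such that $\nabla e=0$ and $(\nabla_X\circ)(Y,Z)$ is symmetric in $X,Y,Z$.
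\end{defi}

\begin{defi}[\cite{AL1,AL2}]
Let $E$ be a vector field on a flat $F$-manifold such that ${\rm Lie}_E(\circ)=\circ$ and $L:=E\circ$ is invertible. Put $X*Y=L^{-1}(X\circ Y)$. A \emph{bi-flat structure} is a connection $\nabla^*$ such that $(M,\nabla^*,*,E)$ is a flat $F$-manifold and $(d_\nabla-d_{\nabla^*})(X\circ)=0$ for all $X$. It is \emph{regular} at a point if $L$ has there a single Jordan block for each eigenvalue.
\end{defi}

In flat coordinates $t^0,\dots,t^{n-1}$ with $e=\pa_0$, the structure constants are second derivatives, $c^a_{bc}=\pa_b\pa_cF^a$. We will always have
\[
E=\sum_a(1-q_a)t^a\pa_a,\qquad q_0=0,
\]
and we call the numbers $q_a$ the \emph{degrees}. The structure is then described by the \emph{oriented associativity equations} (see Section \ref{sec:flat}):
\begin{equation}\label{OA}
\begin{gathered}
\sum_e\pa_a\pa_bF^e\,\pa_e\pa_cF^f\ \text{ is symmetric in } a,b,c,\\
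\pa_0\pa_bF^a=\delta^a_b,\qquad E(F^a)=(2-q_a)F^a .
\end{gathered}
\end{equation}
Frobenius manifolds with metric $\eta$ and charge $d$ are described by the \emph{WDVV equations} \cite{Du}:
\begin{equation}\label{WDVV}
\begin{gathered}
\sum_{e,f}\pa_a\pa_b\pa_eF\,\eta^{ef}\,\pa_f\pa_c\pa_gF\ \text{ is symmetric in } a,b,c,g,\\
\pa_0\pa_a\pa_bF=\eta_{ab},\qquad E(F)=(3-d)F .
\end{gathered}
\end{equation}
We normalize the potentials so that $F^a$ has no terms of order less than two, and $F$ has no terms of order less than three.

Under non-degeneracy assumptions these equations are well understood. Semisimple Frobenius manifolds are classified by monodromy data \cite{Du}, and formal ones that are semisimple at the origin converge \cite{Cotti}. Regular Frobenius manifolds are determined by linear data at one point \cite{DH}. More generally, a generation condition on the tangent algebra allows one to reconstruct a Frobenius manifold from a submanifold \cite{KM,HM2}.

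For three-dimensional regular bi-flat $F$-manifolds, the three Jordan types of $L$ lead to the Painlev\'e equations P$_{VI}$, P$_V$ and P$_{IV}$. The first case is treated in \cite{AL1,Lo}, and the other two by Arsie and Lorenzoni in \cite{AL2}. That paper asks how the correspondence extends to the other Painlev\'e equations and to non-regular manifolds, and it points out the lack of structural results for the latter. Kawakami and Mano \cite{KaMa} obtained P$_{III}$ and P$_{II}$ from regular structures in dimension four. They also noted that the Okubo system associated with P$_I$ is not regular.

The purpose of this paper is to determine which differential equations govern the non-regular case. The answer is that all of them do.

Let $\Bbbk$ be $\mathbb R$ or $\mathbb C$. We fix one of three classes: formal power series over $\Bbbk$, convergent power series over $\Bbbk$, or (for $\Bbbk=\mathbb R$) germs of smooth functions at the origin. The word \emph{function} always refers to the chosen class.

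\begin{defi}
An \emph{initial datum} $\mathcal D$ for \eqref{OA} consists of the dimension, the degrees, and the values of finitely many Taylor coefficients of the $F^a$ at $t=0$. An initial datum for \eqref{WDVV} is defined in the same way and also includes $\eta$ and $d$. We write $\Sol(\mathcal D)$ for the set of \emph{all} solutions with this datum.
\end{defi}

In the language of topological field theory, an initial datum fixes the spectrum and finitely many genus zero correlators.

\begin{thm}\label{main}
Let $\Sigma$ be a finite system of differential equations for functions $u_1,\dots,u_k$ of $x_1,\dots,x_m$, where $m\ge0$. Assume that the equations are polynomial over $\Bbbk$ in the variables, the unknowns and their derivatives. Then one can construct an initial datum $\mathcal D$ for \eqref{OA}, an initial datum $\mathcal D'$ for \eqref{WDVV}, and bijections
\[
\Sol(\Sigma)\;\cong\;\Sol(\mathcal D)\;\cong\;\Sol(\mathcal D').
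\]
The data and the formulas for the bijections are the same in the three classes of functions. Moreover:
\begin{enumerate}
\item The degrees are integers, with $0<q_a\le d$ for $a\ne0$. The dimensions, the degrees, $\eta$, $d$ and the list of prescribed coefficients depend only on the list of monomials of $\Sigma$. The prescribed values are polynomials over $\mathbb Q$ in the coefficients of $\Sigma$.
\item The potentials are polynomials in all flat coordinates except $m+2$ of them, denoted $x_1,\dots,x_m,s,\tau$. Apart from the terms containing $t^0$, their coefficients are rational multiples of exponentials of polynomials in $x,s,\tau$, the $u_a$ and their derivatives. Conversely, each $s^3u_a$ is an integer multiple of the logarithm of one coefficient.
\item Different solutions of $\Sigma$ give non-isomorphic germs of bi-flat $F$-manifolds, and non-isomorphic germs of Frobenius manifolds. These bi-flat $F$-manifolds are not regular at any point.
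\end{enumerate}
\end{thm}

Arbitrary functions in non-semisimple solutions are familiar: for Calabi--Yau threefolds WDVV imposes essentially no condition \cite[Lecture 1]{Du}. Theorem \ref{main} says that the conditions imposed on such functions can be prescribed at will, and that this can be done without creating any additional solution. Thus a local classification of non-regular bi-flat $F$-manifolds, or of Frobenius manifolds, in all dimensions would contain the local theory of all polynomial differential systems. This is a differential analogue of the universality theorems of Mn\"ev \cite{Mn} and Vakil \cite{Va}. The case $m=0$ realizes every affine algebraic set as $\Sol(\mathcal D')$.

The theorem has the following consequences.

\begin{cor}\label{corP}
Fix any of the six Painlev\'e equations, the values of its parameters, and a point $x_0$ that is not a fixed singularity. There is an initial datum whose holomorphic solutions form a family of non-regular bi-flat $F$-manifolds in bijection with the germs at $x_0$ of solutions with non-singular Cauchy data. The same is true for the trajectories of any polynomial vector field, for instance the Lorenz system. In both statements bi-flat $F$-manifolds can be replaced by Frobenius manifolds.
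\end{cor}

\begin{cor}\label{corD}
There is an initial datum for the WDVV equations, defined over $\mathbb Q$, which has exactly one formal solution, no convergent solution and no smooth solution. The formal solution is not Gevrey of any order.
\end{cor}

\begin{cor}\label{corU}
There is a family $\mathcal D'_\kappa$, $\kappa\in\mathbb N$, of initial data for the WDVV equations for which no algorithm decides whether $\Sol(\mathcal D'_\kappa)$ is empty. The dimension, the metric, the charge and the degrees are fixed, and the prescribed values are polynomials in $\kappa$ over $\mathbb Q$. The statement holds in each of the three classes of functions.
\end{cor}

The manifolds we construct have large dimension, and their tangent algebras are not generated in degree one. The theorem therefore says nothing about the classification in a given small dimension, nor about the Gromov--Witten theory of any particular variety.

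The paper is organized as follows. Section \ref{sec:flat} relates bi-flat $F$-manifolds, vector potentials and Frobenius manifolds. In Section \ref{sec:blocks} we choose degrees for which the associativity equations reduce exactly to a combinatorial system attached to a hypergraph. In Section \ref{sec:graphs} we show that these systems can express any set of relations equating a Hessian with a quadratic form in differentials. In Section \ref{sec:quad} we show that such relations can express any polynomial differential system. Section \ref{sec:proofs} contains the proofs of Theorem \ref{main} and its corollaries.

\section{Bi-flat $F$-manifolds and associativity equations}\label{sec:flat}

\subsection{The dual connection}

The next proposition is known, see \cite[Lemmas 4.2 and 4.3]{KMS}. We include a proof to make clear that regularity is not needed.

\begin{prop}\label{biflat}
Let $(M,\nabla,\circ,e)$ be a flat $F$-manifold, and let $E$ satisfy ${\rm Lie}_E(\circ)=\circ$ with $L$ invertible. A bi-flat structure exists if and only if $\nabla\nabla E=0$. It is then unique, and
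\[
\nabla^*_XY=\nabla_XY-\nabla_{X*Y}E .
\]
\end{prop}

\begin{proof}
Work in flat coordinates and put $V=\nabla E$. Consider the matrix-valued $1$-forms $C_X=X\circ$ and $\omega=L^{-1}C$. We have $dC=0$, and ${\rm Lie}_E(\circ)=\circ$ gives $dL=C+[V,C]$. Since $L$ and the $C_X$ commute, $C\wedge\omega=\omega\wedge\omega=0$. Hence $d\omega=\omega\wedge V\omega$. It follows that for every constant $\lambda$ the connection $\nabla-(V+\lambda)\omega$ has curvature $-dV\wedge\omega$.

Let $\nabla^*=\nabla+\Delta$ be torsion-free. The condition $(d_\nabla-d_{\nabla^*})(X\circ)=0$ reads $\Delta(Y,X\circ Z)=\Delta(Z,X\circ Y)$. Taking $Z=e$, we see that it holds exactly when $\Delta(X,Y)$ is a linear function of $X\circ Y$. Then $\nabla^*E=0$ is equivalent to $\Delta=-V\omega$.

If $dV=0$, the whole pencil $\nabla^*-\lambda\omega$ is flat, which means that $(M,\nabla^*,*,E)$ is a flat $F$-manifold. Conversely, suppose $dV\wedge\omega=0$. We have $Ve=[e,E]=e$, so $(\nabla_eV)X=(\nabla_XV)e=0$. Evaluating $dV\wedge\omega$ on $(X,e)$ now gives $(\nabla_XV)L^{-1}=0$.
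\end{proof}

Consider a germ of bi-flat $F$-manifold at a point where $E=e$ and $\nabla E$ is diagonalizable. We can choose flat coordinates in which the point is $(1,0,\dots,0)$ and $E=\sum(1-q_a)t^a\pa_a$. The structure constants do not depend on $t^0$, because $\pa_0c^a_{bc}=\pa_bc^a_{0c}=0$. So these germs, with a choice of such coordinates, are the same as solutions of \eqref{OA}.

\subsection{Doubling}

The following lemma is a version with parameters of the standard passage from a commutative algebra $A$ to the Frobenius algebra $A\oplus A^*$.

\begin{lemma}\label{double}
Introduce coordinates $p_a$ dual to the $t^a$. Let $\eta(\pa_{t^a},\pa_{p_b})=\delta_a^b$, with all other pairings zero. The function $F=\sum_ap_aF^a(t)$ satisfies the first condition in \eqref{WDVV} if and only if the $F^a$ satisfy the first condition in \eqref{OA}.
\end{lemma}

\begin{proof}
Put $S^f_{abc}=\sum_ec^e_{ab}c^f_{ec}$, and let $T$ be the tensor with four indices in \eqref{WDVV}. It is symmetric within each pair of indices and under the exchange of the two pairs.

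Components of $T$ with two or more indices of type $p$ vanish. Those with exactly one such index are the $S^f_{abc}$. This proves that \eqref{WDVV} implies \eqref{OA}. The remaining components are
\[
T_{abcg}=\sum_fp_f\Big(\pa_gS^f_{abc}+\pa_aS^f_{cgb}-\sum_e\big(\pa_gc^e_{ab}\,c^f_{ec}+\pa_gc^e_{ac}\,c^f_{eb}\big)\Big).
\]
If $S$ is symmetric, this is symmetric in $b,c$, so $T$ is totally symmetric.
\end{proof}

\begin{rmk}\label{poly}
Suppose that $\sum_aw_at^a\pa_af=wf$, with integers $w_a\ge0$ and $w$. Then $f$ is a polynomial of weight $w$ in the variables of positive weight, with coefficients depending on the variables of weight zero. For power series this is clear. For a smooth germ, expand $f$ to high order in the variables of positive weight. Under $t^a\mapsto\lambda^{w_a}t^a$, $0<\lambda\le1$, the remainder is multiplied by $\lambda^w$ and is also $O(\lambda^{w+1})$, so it vanishes.
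\end{rmk}

\section{A class of nilpotent flat $F$-manifolds}\label{sec:blocks}

In this section and the next, $x=(x_1,\dots,x_\mu)$. Products of $1$-forms are symmetric products, and $\Hess f=\sum_{i,j}\pa_i\pa_jf\,dx_i\,dx_j$.

\subsection{Block systems}

\begin{defi}\label{blockdef}
A \emph{block system} consists of the following data:
\begin{enumerate}
\item a set $I=\{1,\dots,r\}$ with $r\ge3$;
\item a family of subsets $b\subset I$ with two or three elements, called \emph{blocks}, and a constant covector $\ell_b$ for each block;
\item a family of subsets $K\subset I$ with at least three elements, called \emph{tests}, none of which is a block.
\end{enumerate}
For each test $K$ we require that the linear equations
\begin{equation}\label{rho}
\sum_{b:\ \{\alpha,\beta\}\subset b\subset K}\rho_b=1\qquad\text{for all }\alpha\ne\beta\text{ in }K
\end{equation}
have a unique solution $(\rho^K_b)_{b\subset K}$.

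A \emph{solution} of the block system is a family of functions $\varphi_b(x)$, with $\varphi_b(0)=0$ and $d\varphi_b(0)=\ell_b$, such that for each test $K$ there is a function $\theta_K$ with
\begin{gather}
\sum_{b:\ \alpha\in b\subset K}\rho^K_b\varphi_b=\theta_K\qquad\text{for all }\alpha\in K,\label{B1}\\
\sum_{b\subset K}\rho^K_b\big(\Hess\varphi_b+(d\varphi_b)^2\big)=\Hess\theta_K+(d\theta_K)^2.\label{B2}
\end{gather}
\end{defi}

\subsection{The degrees}

To a block system we attach the flat coordinates
\[
t^0,\qquad x_1,\dots,x_\mu,\qquad y_\alpha\ (\alpha\in I),\qquad t^b\ (b\text{ a block}),\qquad t^K\ (K\text{ a test}).
\]
For $J\subset I$ we write $y^J=\prod_{\alpha\in J}y_\alpha$. It is convenient to use the \emph{weights} $w_a=q_a-1$ in place of the degrees. Put
\[
B=2r+2,\qquad \omega_\alpha=B^{r+1}+B^\alpha,\qquad \omega_J=\sum_{\alpha\in J}\omega_\alpha ,
\]
and define
\[
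w(t^0)=-1,\quad w(x_i)=0,\quad w(y_\alpha)=\omega_\alpha,\quad w(t^b)=\omega_b+1,\quad w(t^K)=\omega_K+2 .
\]
For the WDVV equations we add the dual coordinates $p_a$ and the metric of Lemma \ref{double}, and we set
\[
d=(2r+1)B^{r+1}+2,\qquad w(p_a)=d-2-w_a .
\]
The homogeneity conditions say that $F^a$ has weight $w_a-1$ and that $F$ has weight $d-3$. If $W=\max_aw_a$, then $W\le rB^{r+1}+(B+\dots+B^r)+2$, and therefore
\begin{equation}\label{dbig}
d>2W+2 .
\end{equation}

Each monomial in the variables $y_\alpha,t^b,t^K$ has a \emph{multidegree} $\nu\in\mathbb N^I$ and a \emph{level} $j\in\mathbb N$, both additive under products. The multidegrees of $y_\alpha$, $t^b$, $t^K$ are the indicator functions of $\{\alpha\}$, $b$, $K$, and their levels are $0$, $1$, $2$. Note that $j\le|\nu|$.

\begin{lemma}\label{digits}
If such a monomial has weight less than $(2r+1)B^{r+1}$, then its weight determines $\nu$ and $j$, and is not congruent to $-1$ modulo $B$.
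\end{lemma}

\begin{proof}
The weight equals $|\nu|B^{r+1}+\sum_\alpha\nu_\alpha B^\alpha+j$. The bound gives $|\nu|\le2r$. So $|\nu|$, the $\nu_\alpha$ and $j$ are all at most $B-2$, and they are the digits of the weight in base $B$.
\end{proof}

\subsection{Solution of the associativity equations}

We define the initial datum $\mathcal D$ by the degrees above and by the following conditions:
\begin{itemize}
\item in $F^b$, the coefficient of $y^b$ is $1$ and the coefficient of $y^bx_i$ is $\ell_b(\pa_i)$;
\item in $F^K$, the coefficient of $t^by^{K\setminus b}$ is $\rho^K_b$, for each block $b\subset K$.
\end{itemize}
The datum $\mathcal D'$ prescribes the same values for the coefficients of $F$ at these monomials multiplied by $p_b$ and $p_K$ respectively.

\begin{thm}\label{blockthm}
The solutions of the block system are in bijection with $\Sol(\mathcal D)$. The vector potential is given by $F^0=\frac12(t^0)^2$, by $F^a=t^0t^a$ when $t^a$ is one of the $x_i$ or $y_\alpha$, and by
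\begin{equation}\label{potential}
F^b=t^0t^b+y^be^{\varphi_b},\qquad
F^K=t^0t^K+\sum_{b\subset K}\rho^K_b\,t^b\,y^{K\setminus b}\,e^{\theta_K-\varphi_b}.
\end{equation}
The formula $F=\sum_ap_aF^a$ gives a bijection between $\Sol(\mathcal D)$ and $\Sol(\mathcal D')$.
\end{thm}

\begin{proof}
\emph{Homogeneity.} The unit condition says that $F^0=\frac12(t^0)^2+f^0$ and $F^a=t^0t^a+f^a$ for $a\ne0$, where no $f^a$ depends on $t^0$. By Remark \ref{poly}, $f^a$ is a polynomial of weight $w_a-1$ in $y_\alpha,t^b,t^K$, with coefficients depending on $x$.

For $t^a=t^0$ and $t^a=x_i$ this weight is negative, and for $t^a=y_\alpha$ it is congruent to $-1$ modulo $B$. So these $f^a$ vanish. By Lemma \ref{digits}, the monomials of $f^b$ have the multidegree of $t^b$ and level $0$, and those of $f^K$ have the multidegree of $t^K$ and level $1$. Hence the unit and homogeneity conditions are equivalent to
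\[
f^b=y^bg_b(x),\qquad f^K=\sum_{b\subset K}t^bR_{K,b},\qquad R_{K,b}=y^{K\setminus b}h_{K,b}(x),
\]
with arbitrary functions $g_b$ and $h_{K,b}$.

\emph{Associativity.} Let the indices $i,j,k$ run over the variables $x$ and $y$. Apart from products with the unit, the only non-zero products of coordinate fields are
\begin{equation}\label{products}
\pa_i\circ\pa_j=\sum_b\pa_i\pa_jf^b\,\pa_b+\sum_K\pa_i\pa_jf^K\,\pa_K,\qquad
\pa_b\circ\pa_k=\sum_{K\supset b}\pa_kR_{K,b}\,\pa_K .
\end{equation}
So associativity means that $\sum_{b\subset K}\pa_i\pa_jf^b\,\pa_kR_{K,b}$ is symmetric in $i,j,k$ for each $K$. Put
\[
A_{ij}=\sum_{b\subset K}R_{K,b}\,\pa_i\pa_jf^b .
\]
The condition is equivalent to the symmetry of $\pa_kA_{ij}$. By the Poincar\'e lemma, it is also equivalent to $A_{ij}=\pa_i\pa_jH$ for a function $H(x,y)$, which is unique if we require $H(0)=0$ and $dH(0)=0$.

Under the rescaling of any one $y_\alpha$, the tensor $A$ transforms like $y^K$. By uniqueness so does $H$, and hence $H=y^Kh(x)$. Separating the $yy$, $yx$ and $xx$ components of $A_{ij}=\pa_i\pa_jH$, we obtain
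\begin{gather}
\sum_{b:\ \{\alpha,\beta\}\subset b\subset K}h_{K,b}\,g_b=h\qquad(\alpha\ne\beta\text{ in }K),\label{yy}\\
\sum_{b:\ \alpha\in b\subset K}h_{K,b}\,dg_b=dh\qquad(\alpha\in K),\label{yx}\\
\sum_{b\subset K}h_{K,b}\Hess g_b=\Hess h .\label{xx}
\end{gather}
Since \eqref{rho} has a unique solution, \eqref{yy} is equivalent to $h_{K,b}\,g_b=\rho^K_bh$ for all $b\subset K$.

The initial datum says that $g_b(0)=1$, $dg_b(0)=\ell_b$ and $h(0)=1$. We can therefore write $g_b=e^{\varphi_b}$ and $h=e^{\theta_K}$, with $\varphi_b(0)=\theta_K(0)=0$. Then \eqref{yx} becomes \eqref{B1}, and \eqref{xx} becomes \eqref{B2}. This proves the first statement.

\emph{The WDVV equations.} The unit condition fixes the terms of $F$ that contain $t^0$. What remains is a polynomial of weight $d-3$ in the variables of positive weight. Since $d-3=(2r+1)B^{r+1}-1$, Lemma \ref{digits} shows that each of its monomials contains some $p_a$. A monomial with two such factors would have weight at least $2(d-2-W)$, which exceeds $d-3$ by \eqref{dbig}.

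Hence $F=\sum_ap_aF^a(t)$, where the $F^a$ satisfy the unit and homogeneity conditions in \eqref{OA}. Conversely, such an $F$ satisfies the unit and homogeneity conditions in \eqref{WDVV}. Lemma \ref{double} completes the proof.
\end{proof}

\section{Signed graphs and quadratic systems}\label{sec:graphs}

\begin{defi}
A \emph{quadratic system} for functions $\psi=(\psi_1,\dots,\psi_N)$ of $x$ consists of the conditions $\psi(0)=0$, prescribed values of the differentials $d\psi_a(0)$, and finitely many \emph{relations}
\begin{equation}\label{rel}
\Hess\Lambda(\psi)=Q(d\psi).
\end{equation}
Here $\Lambda$ is a linear form and $Q$ is a quadratic form in $N$ variables, both with rational coefficients.
\end{defi}

\begin{thm}\label{graphthm}
For every quadratic system there are a block system, a positive integer $D$ and integer linear forms $\Lambda_b$ such that $\varphi_b=\Lambda_b(\psi/D)$ defines a bijection between the two sets of solutions. The coordinate forms occur among the $\Lambda_b$. The blocks, the tests, $D$ and the $\Lambda_b$ depend only on the relations \eqref{rel}, and $\ell_b=\Lambda_b(d\psi(0)/D)$.
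\end{thm}

The proof occupies the rest of this section. Blocks with three elements are used only to produce the value $\rho_b=-1$, which allows the squares in \eqref{B2} to cancel.

\subsection{The block system of a signed graph}

Let $G$ be a finite simple graph with two isolated vertices $o,o'$, in which each edge is declared positive or negative. Let $\mathcal S$ be a family of sets of vertices, each with at least four elements. Assume that every negative edge is contained in exactly one member of $\mathcal S$.

The set $I$ consists of the vertices of $G$ and of two auxiliary elements $e',e''$ for each negative edge $e$. The blocks are:
\begin{itemize}
\item the triples $e\cup\{e'\}$ and $e\cup\{e''\}$, for each negative edge $e$;
\item all pairs in $I$, except the pairs $\{\alpha,e'\}$ and $\{\alpha,e''\}$ with $\alpha\in e$.
\end{itemize}
A block with two elements that is not an edge of $G$ is called \emph{idle}, and for it we put $\ell_b=0$. The tests are:
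\begin{itemize}
\item the sets $\{o\}\cup b$, for each idle block $b$ not containing $o$;
\item the sets $\hat S=S\cup\{e',e'':\ e\subset S\text{ a negative edge}\}$, for $S\in\mathcal S$.
\end{itemize}

A test of the first kind contains exactly three blocks, all idle, and \eqref{rho} gives $\rho=1$ for each. In a test $\hat S$, a pair $\{\alpha,e'\}$ or $\{\alpha,e''\}$ with $\alpha\in e$ lies in only one block. So $\rho=1$ for the triples. It follows that $\rho=1-2=-1$ for the negative edges, and $\rho=1$ for all other pairs that are blocks. The uniqueness required in Definition \ref{blockdef} therefore holds.

\begin{lemma}\label{currents}
Apart from the conditions on the differentials at $0$ of the non-idle $\varphi_b$, the block system is equivalent to the following system. The unknowns are functions $J_e$, one for each edge, and $\theta_S$, one for each $S\in\mathcal S$, all vanishing at $0$. For each $S$ they satisfy
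\begin{gather}
\sum_{e:\ \alpha\in e\subset S}J_e=\theta_S\qquad\text{for all }\alpha\in S,\label{G1}\\
\Big(\frac{|S|}2-1\Big)\Hess\theta_S+\sum_{e\subset S}\mathcal E_e=(d\theta_S)^2,\label{G2}
\end{gather}
where
\[
\mathcal E_e=\begin{cases}(dJ_e)^2&\text{if $e$ is positive},\\ 2(d\theta_S)^2-(2\,d\theta_S-dJ_e)^2&\text{if $e$ is negative}.\end{cases}
\]
The correspondence is as follows. For idle blocks, $\varphi_b=0$. For positive edges, $\varphi_e=J_e$. For a negative edge $e\subset S$, $\varphi_e=2\theta_S-J_e$ and $\varphi_{e\cup\{e'\}}=\varphi_{e\cup\{e''\}}=\theta_S$.
\end{lemma}

\begin{proof}
In a test of the first kind, \eqref{B1} says that the three functions $\varphi_b$ are equal to one function $\varphi$, and that $\theta=2\varphi$. Then \eqref{B2} reads $\Hess\varphi=(d\varphi)^2$, that is, $\Hess e^{-\varphi}=0$. Since $\varphi(0)=0$ and $d\varphi(0)=0$, this is equivalent to $\varphi=0$.

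Every idle block lies in such a test. For a block containing $o$, use a test of the form $\{o,o',\gamma\}$. So the tests of the first kind say exactly that the functions of the idle blocks vanish.

Now consider a test $\hat S$ and write $\theta_S$ for $\theta_{\hat S}$. At the auxiliary elements, \eqref{B1} says that the functions of the triples equal $\theta_S$. With $J_e$ as in the statement, \eqref{B1} at the vertices of $S$ becomes \eqref{G1}. Summing \eqref{G1} over $\alpha$ gives
\[
\sum_{b\subset\hat S}\rho_b\varphi_b=\sum_{e\subset S}J_e=\frac{|S|}2\,\theta_S .
\]
Also $\sum_b\rho_b(d\varphi_b)^2=\sum_e\mathcal E_e$. Hence \eqref{B2} becomes \eqref{G2}.
\end{proof}

We call $J_e$ the \emph{current} of the edge $e$.

\subsection{Sums and Hessians}

We build $(G,\mathcal S)$ in steps. At each stage some positive edges are designated as \emph{ports}. The ports are pairwise disjoint, and no edge joins two different ports.

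We start with $o,o'$, with $N$ disjoint ports, and with $\mathcal S=\emptyset$. The currents of these ports are arbitrary functions vanishing at $0$, and we denote them by $\psi_1/D,\dots,\psi_N/D$. The integer $D$ is chosen below. There are two moves, each of which adds one set $S$ to $\mathcal S$.

\medskip\noindent
\emph{The sum move.} Take distinct ports $A_jB_j$ with currents $v_j$, for $1\le j\le k$, where $k\ge0$. Add new vertices $U,V,A_0,B_0,C_0,\dots,C_k$. Add edges so that for each $0\le j\le k$ there is a path
\[
U\;\overset{+}{\text{---}}\;A_j\;\overset{+}{\text{---}}\;B_j\;\overset{-}{\text{---}}\;C_j\;\overset{-}{\text{---}}\;V
\]
with the signs shown. Let $S$ consist of $o$ and the vertices of these paths. Declare $A_0B_0$ to be a port, and call its current $v_0$.

At $o$, equation \eqref{G1} gives $\theta_S=0$. At $A_j,B_j,C_j$ it says that the currents along the $j$-th path are $-v_j,v_j,-v_j,v_j$. At $U$ and at $V$ it then says that
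\[
v_0=-(v_1+\dots+v_k).
\]
Each path has two positive and two negative edges, so it contributes zero to \eqref{G2}. Thus the move determines all the new unknowns and imposes no condition on the old ones.

With $k=1$ we can make as many ports with currents $\pm\psi_a/D$ as we like. One more sum move then puts any given integer linear form in $\psi/D$ on a new port.

\medskip\noindent
\emph{The Hessian move.} Take distinct ports $A_0B_0,\dots,A_lB_l$ with currents $\theta,v_1,\dots,v_l$, where $l\ge1$, and choose signs $\varepsilon_1,\dots,\varepsilon_l$. For $1\le j\le l$, add new vertices $C_j,C_j'$, a negative edge $C_jC_j'$, and edges $B_jC_j$ and $C_j'A_j$ of sign $\varepsilon_j$. Let $S$ consist of the vertices of these $l$ squares together with $A_0,B_0$. Then $|S|=4l+2$.

At $A_0$ and $B_0$, equation \eqref{G1} gives $\theta_S=\theta$. On the $j$-th square it says that $B_jC_j$ and $C_j'A_j$ have current $\theta-v_j$ and that $C_jC_j'$ has current $v_j$. The contributions of this square to \eqref{G2} are as follows:
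\begin{align*}
A_jB_j\text{ and }C_jC_j':&\quad -2(d\theta)^2+4\,d\theta\,dv_j,\\
\text{the other two edges, if }\varepsilon_j=+1:&\quad 2(d\theta-dv_j)^2,\\
\text{the other two edges, if }\varepsilon_j=-1:&\quad 4(d\theta)^2-2(d\theta+dv_j)^2 .
\end{align*}
In both cases the total is $2\varepsilon_j(dv_j)^2$. The edge $A_0B_0$ contributes $(d\theta)^2$, which cancels the right-hand side of \eqref{G2}. Thus the move determines all the new unknowns and imposes exactly one condition on the old ones:
\begin{equation}\label{hessmove}
l\Hess\theta+\sum_{j=1}^l\varepsilon_j(dv_j)^2=0 .
\end{equation}

In both moves every new edge has a new endpoint, so the equations of the earlier members of $\mathcal S$ are unchanged. The ports remain disjoint and non-adjacent, so the edges contained in $S$ are exactly those we listed. Every negative edge has an endpoint that never belongs to a port, and so it lies in exactly one member of $\mathcal S$.

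\begin{proof}[Proof of Theorem \ref{graphthm}]
Consider a relation \eqref{rel} and put $l=2N$. Diagonalize the form $-lQ$ over $\mathbb Q$ and use the identity
\[
c\lambda^2=\Big(\frac{c+1}2\lambda\Big)^2-\Big(\frac{c-1}2\lambda\Big)^2 .
\]
This gives rational linear forms $v_j$ and signs $\varepsilon_j$ with $-lQ=\sum_{j=1}^l\varepsilon_jv_j^2$. Let $D$ be a common denominator of the coefficients of the forms $\Lambda$ and $v_j$ for all the relations.

For each relation, use sum moves to put $\Lambda(\psi),v_1(\psi),\dots,v_l(\psi)$ on distinct ports, and then apply a Hessian move. Its condition \eqref{hessmove} is exactly \eqref{rel}.

By Lemma \ref{currents}, every $\varphi_b$ is then a fixed integer linear form $\Lambda_b$ in $\psi/D$, and the only equations imposed on $\psi$ are the given relations. Finally, define $\ell_b$ by evaluating $\Lambda_b$ on the prescribed covectors $d\psi_a(0)/D$. For the initial ports this prescribes $d\psi_a(0)$, and for the other blocks it adds no condition.
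\end{proof}

\section{Universality of quadratic systems}\label{sec:quad}

Let $\Sigma$ be as in Theorem \ref{main}. Put $\mu=m+2$, $x_{m+1}=s$ and $x_{m+2}=\tau$.

\begin{thm}\label{quadthm}
There is a quadratic system whose solutions are in bijection with $\Sol(\Sigma)$. Under the bijection, each $\psi_a$ is a fixed polynomial in $x_1,\dots,x_\mu$, the unknowns $u$ and their derivatives. The functions $x_1,\dots,x_\mu$ and $s^3u_1,\dots,s^3u_k$ occur among the $\psi_a$.

The relations depend only on the list of monomials of $\Sigma$. The prescribed differentials are polynomials over $\mathbb Q$ in the coefficients of $\Sigma$.
\end{thm}

\begin{proof}
We describe five ways of enlarging a quadratic system. In each of them the new unknowns are uniquely determined by the old ones.

\medskip\noindent
(a) \emph{Linear relations.} For a rational linear form $\Lambda$, the relation $0=(d\Lambda(\psi))^2$ is equivalent to $\Lambda(\psi)=0$. So we can impose linear relations, and we can adjoin any rational linear combination of the unknowns as a new unknown.

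\medskip\noindent
(b) \emph{Linear functions.} An unknown with zero Hessian and prescribed differential is a prescribed linear function, with arbitrary coefficients in $\Bbbk$. We adjoin $x_1,\dots,x_\mu$ in this way at the outset.

\medskip\noindent
(c) \emph{Derivatives.} Let $f$ be an unknown and let $(a_{ij})$ be a constant symmetric matrix. Adjoin unknowns $\chi_1,\dots,\chi_\mu$ with $d\chi_i(0)=\sum_ja_{ij}dx_j$, and impose
\[
\Hess f=\sum_idx_i\,d\chi_i .
\]
This says that the functions $\xi_i=\chi_i-\pa_if$ satisfy Killing's equations $\pa_i\xi_j+\pa_j\xi_i=0$. So they are affine, with skew-symmetric linear part. That linear part is $a_{ij}-\pa_i\pa_jf(0)$, which is symmetric, so it vanishes.

Hence the enlarged system is equivalent to $\pa_i\pa_jf(0)=a_{ij}$ and $\chi_i=\pa_if-\pa_if(0)$.

\medskip\noindent
(d) \emph{Squares.} Let $f$ be an unknown that satisfies $\pa_\tau f=1$ on every solution. Adjoin unknowns $z,z'$ with zero differential at $0$. Apply (c) to $z$, with $a_{ij}=2\,\pa_if(0)\,\pa_jf(0)$. This adjoins $\pa_\tau z$, and we impose
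\[
\pa_\tau z=2f,\qquad 3(dz)^2=4\,df\,dz' .
\]
The functions $z=f^2$ and $z'=f^3$ satisfy all these conditions.

Conversely, use $(x_1,\dots,x_{\mu-1},f)$ as coordinates. If a vector field $X$ satisfies $X(f)=0$, the second relation gives $X(z)^2=0$. So $z$ is a function of $f$ alone, and the first relation gives $z=f^2$. Then $df\,(dz'-3f^2df)=0$, and $df(0)\ne0$, so $z'=f^3$.

Thus we can adjoin $f^2$ without imposing any condition on the old unknowns.

\medskip\noindent
(e) \emph{Products.} Let $g,h$ be unknowns that are independent of $\tau$ on every solution. By (a) and (d) we can adjoin their product, since
\[
2gh=(\tau+g+h)^2-(\tau+g)^2-(\tau+h)^2+\tau^2 .
\]
The product is again independent of $\tau$.

\medskip
We now encode $\Sigma$. The purpose of the variable $s$ is to leave the values and derivatives of $u$ at the origin unconstrained.

Adjoin unknowns $v_1,\dots,v_k$ with $dv_a(0)=0$, and apply (c) to each of them with the zero matrix. Impose $\pa_\tau v_a=0$. Using (e), impose $s\,\pa_sv_a=3v_a$. These conditions hold exactly when
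\[
v_a=s^3u_a(x_1,\dots,x_m),
\]
where the functions $u_a$ are arbitrary.

Every derivative $\pa^\gamma v_a=s^3\pa^\gamma u_a$ with respect to $x_1,\dots,x_m$ has zero $2$-jet at the origin. So repeated use of (c), with the zero matrix, adjoins any finite set of these derivatives and imposes no further condition.

Let $P=0$ be an equation of $\Sigma$, and let $\delta$ be the largest degree in $u$ and its derivatives among its monomials. A term $c\,x^\beta\prod_{i=1}^j\pa^{\gamma_i}u_{a_i}$ of $P$, multiplied by $s^{3\delta+1}$, becomes
\[
(cs)\cdot s^{3(\delta-j)}\,x^\beta\prod_{i=1}^j\pa^{\gamma_i}v_{a_i}.
\]
We adjoin $cs$ by (b), and then the whole product by repeated use of (e). By (a) we impose that the sum of these terms is zero. This says that $s^{3\delta+1}P=0$, which is equivalent to $P=0$.

Doing this for every equation of $\Sigma$ gives the required quadratic system. The coefficients $c$ enter only through the differential of $cs$ in (b), and through the differentials computed from it in (a) and (d). This proves the last statement.
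\end{proof}

\section{Non-regular bi-flat $F$-manifolds and differential equations}\label{sec:proofs}

\subsection{Proof of Theorem \ref{main}}

Theorems \ref{quadthm}, \ref{graphthm} and \ref{blockthm} give bijections
\[
\Sol(\Sigma)\cong\{\psi\}\cong\{\varphi_b\}\cong\Sol(\mathcal D)\cong\Sol(\mathcal D'),
\]
by constructions that do not depend on the class of functions.

The first assertion follows from the choice of weights in Section \ref{sec:blocks}, from \eqref{dbig}, and from the statements on coefficients in Theorems \ref{graphthm} and \ref{quadthm}. The second follows from \eqref{potential}. In particular, $s^3u_a=D\varphi_b=D\log g_b$ for one of the initial ports $b$.

For the third assertion, consider an isomorphism between two of our pointed germs. It preserves $\nabla$ and $E$, so it is linear in the flat coordinates and preserves the weights. The coordinates $t^0,y_\alpha,t^b,t^K$ have distinct non-zero weights. By \eqref{dbig}, the $p_a$ have larger weights than all of these. So the isomorphism rescales each of $t^0,y_\alpha,t^b,t^K$ and acts on $x$ by a matrix $A$.

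Comparing structure constants gives $e^{\varphi_b(x)}=c_b\,e^{\tilde\varphi_b(Ax)}$ with constants $c_b$, where $\varphi$ and $\tilde\varphi$ are the two solutions. At $x=0$ we get $c_b=1$. The functions $x_i/D$ occur among the $\varphi_b$, for the same blocks in both solutions, so $A$ is the identity. Hence $\varphi=\tilde\varphi$, and the two solutions of $\Sigma$ coincide.

Finally, by \eqref{products} the coordinate fields other than $e$ span an ideal whose fourth power is zero. Therefore $(L-t^0\,{\rm Id})^4=0$. So $L$ is invertible where $t^0\ne0$, and Proposition \ref{biflat} provides the bi-flat structure there. Since the dimension is greater than four, $L$ has more than one Jordan block with the eigenvalue $t^0$ at every point. \hfill$\Box$

\subsection{Painlev\'e transcendents}

\begin{proof}[Proof of Corollary \ref{corP}]
Translate $x_0$ to the origin and write the equation as $u''=P_1/P_2$, with polynomials $P_i(x,u,u')$. Apply Theorem \ref{main} to the system
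\[
P_2\,u''=P_1,\qquad P_2\,z=1 .
\]
The auxiliary unknown $z$ is determined by $u$, and it exists exactly when $P_2$ does not vanish on the Cauchy data. For a polynomial vector field $X$, apply the theorem to $u'=X(u)$.
\end{proof}

\subsection{Divergence}

\begin{proof}[Proof of Corollary \ref{corD}]
Let $\Sigma_0$ be the following system for five functions $u,z,U,g,h$ of $(x_1,x_2)$:
\begin{gather*}
\pa_2u=\pa_2z=0,\qquad \pa_1U=\pa_2U,\\
U=u+x_2\,g,\qquad U=z+(x_2-x_1)\,h,\qquad u=1+x_1z .
\end{gather*}
The first four conditions say that $U=u(x_1+x_2)$ and $z=u(2x_1)$, and they determine $g$ and $h$. The last one then reads $u(x_1)=1+x_1u(2x_1)$. So $\Sigma_0$ has exactly one formal solution, and in it
\[
u=\sum_{j\ge0}2^{j(j-1)/2}x_1^j .
\]

Regard the variables and the unknowns of $\Sigma_0$ as complex, split them into real and imaginary parts, and add the Cauchy--Riemann equations. This gives a system $\Sigma$ in four variables with rational coefficients. Over $\mathbb C$ it decouples into two copies of $\Sigma_0$, so it has exactly one formal solution, and this solution is real and divergent. A smooth solution would give a holomorphic solution of $\Sigma_0$, so there is none. By Theorem \ref{main}, the datum $\mathcal D'$ has one formal solution $F$, and no convergent or smooth solution.

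Recall that a series is Gevrey of order $\sigma$ if its coefficients of order $j$ are bounded by $C^{j+1}(j!)^\sigma$. This class is stable under taking the logarithm of a series with constant term $1$. If $F$ belonged to it, then by the second assertion of Theorem \ref{main} so would the series $u$ above. This is false for every $\sigma$.
\end{proof}

In particular, a sufficiently high jet of this formal Frobenius manifold is not the jet of any analytic or smooth one with the same metric and degrees. So neither Artin approximation nor Borel's lemma has an analogue for the WDVV equations.

\subsection{Undecidability}

\begin{proof}[Proof of Corollary \ref{corU}]
We use the encoding of Diophantine equations by linear differential equations found in Denef and Lipshitz \cite{DL}. By Matiyasevich's theorem \cite{Mat}, there is a polynomial $P\in\mathbb Z[\kappa,n_1,\dots,n_m]$ such that the set of $\kappa\in\mathbb N$ for which $P(\kappa,\cdot)$ has a zero in $\mathbb N^m$ is not recursive. Let $\Sigma_\kappa$ be the equation
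\[
(1-x_1)\cdots(1-x_m)\;P(\kappa,x_1\pa_1,\dots,x_m\pa_m)\,u=1 .
\]
For a series $u=\sum_nu_nx^n$ it says that $P(\kappa,n)\,u_n=1$ for all $n\in\mathbb N^m$.

If $P(\kappa,\cdot)$ has a zero in $\mathbb N^m$, there is no formal solution, and hence no solution in any of the three classes. Otherwise $u=\sum_nx^n/P(\kappa,n)$ is a solution, and it converges because $|P(\kappa,n)|\ge1$.

The equations $\Sigma_\kappa$ can be written with a common list of monomials, with coefficients in $\mathbb Z[\kappa]$. The corollary now follows from Theorem \ref{main} and its first assertion.
\end{proof}

\begin{rmk}
Two questions remain open here. The first is to find the least dimension in which a non-regular bi-flat $F$-manifold is governed by an equation that is not of Painlev\'e type. The second is whether Theorem \ref{main} remains true for Frobenius manifolds generated in degree one. By \cite{HM2}, the latter is a question about Griffiths transversality for variations of Hodge filtrations.
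\end{rmk}

\end{document}
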